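\documentclass{amsart}
\usepackage{amssymb,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\cut}{\setminus \! \! \setminus}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\wt}{\widetilde}
\newcommand{\ncl}[1]{\langle\!\langle #1 \rangle\!\rangle}

\begin{document}

\title{A short proof that cover-isotopic links in periodic 3-manifolds are isotopic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Periodic tangles are encoded by links in the solid torus, the thickened torus, or the 3-torus.
Kotorii, Mahmoudi, Matsumoto, and Yoshida proved that such a link is determined up to isotopy by its preimage in any given finite cover.
We give a shorter proof that needs fewer tools.
Division with remainder replaces the classification of Seifert fibered links, a mapping degree replaces the geometrization of finite group actions, and a Dehn filling reduces the thickened torus to the solid torus.
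\end{abstract}

\maketitle

\section{Introduction}
\label{section:intro}

A \emph{periodic tangle} is a system of curves in $\bbR^3$ that is invariant under a lattice of translations of rank one, two, or three.
Dividing by the lattice gives a link, called a \emph{motif}, in $S^1\times D^2$, $T^2\times I$, or $T^3$.
Textiles, polymers, and crystals are often studied through their motifs.
The equivalence of doubly periodic tangles was described in these terms by Grishanov, Meshkov, and Omelchenko \cite{GMO} and by Diamantis, Lambropoulou, and Mahmoudi \cite{DLM}.

Passing to a sublattice replaces a motif by a finite cover, where more isotopies are available.
Two links are called \emph{cover-isotopic} if their preimages in some finite cover are isotopic.
Kotorii, Mahmoudi, Matsumoto, and Yoshida \cite{KMMY} showed that cover-isotopic motifs are already isotopic.

\subsection{Summary of results}

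We reprove their theorem \cite[Theorem 1.1]{KMMY} in full.
Their separate result on minimal motifs is not considered here.

\begin{thm}[Theorems \ref{thm:1}, \ref{thm:2}, and \ref{thm:3}]
\label{thm:main}
Let $P\colon\wt X\to X$ be a finite covering, where $X$ is $S^1\times D^2$, $T^2\times I$, or $T^3$.
Two links $L_0,L_1\subset X$ are isotopic whenever $P^{-1}(L_0)$ and $P^{-1}(L_1)$ are isotopic in $\wt X$.
\end{thm}

For closed braids, this is the theorem of Gonz\'alez-Meneses \cite{GM} that roots of braids are unique up to conjugacy.
Related uniqueness theorems for symmetries of knots are due to Sakuma \cite{Sakuma} and to Boileau and Flapan \cite{BF}.
The analogue of Theorem~\ref{thm:main} holds in the projective 3-space \cite{Yoshida}, but fails in some other lens spaces \cite{Manfredi}.

We keep the framework of \cite{KMMY}: discard the split summands, work inward from the outermost JSJ piece, use Mostow rigidity when that piece is hyperbolic, and cut $T^3$ open when a JSJ torus is incompressible in it.
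Within this framework we make three simplifications.

\begin{enumerate}
\item
In \cite{KMMY}, the outermost piece is re-embedded as a link complement, and the Seifert fibered ones are sorted into four families of model links.
This rests on results of Burde and Murasugi \cite{BM} and Budney \cite{Budney}, and on the classification of torus knots.
We use none of these.
Instead we count the ``blocks'' attached to the piece.
If a fiber has $m$ lifts, then so does every block, and fewer than $m$ further blocks appear in the cover.
Dividing by $m$ recovers the blocks downstairs.
\item
The hyperbolic case in \cite{KMMY} uses rotation sets \cite{MZ} and the theorem of Meeks and Scott \cite{MS} on finite group actions.
We replace both by a short degree argument, Lemma~\ref{lem:rotation}.
This lemma is known in the theory of transformation groups; see Mundet i Riera \cite[Section 4]{Mundet}.
\item
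The thickened torus needs no decomposition theory of its own.
We fill in one boundary component and label the core.
\end{enumerate}

Section~\ref{section:prelim} lists the classical results that we use.
Section~\ref{section:jsj} studies the outermost piece for a single link.
Section~\ref{section:isotopy} compares two links and proves Theorem~\ref{thm:main}.

\section{Preliminaries}
\label{section:prelim}

We work in the smooth category, which is no restriction for tame links in 3-manifolds.
Manifolds are compact and oriented, covers are connected, and homology has integer coefficients.
The classical inputs are labeled (F1)--(F5).

\subsection{Links and isotopies}

Links are unoriented and may be empty.
Their components may carry labels, which are inherited by preimages and must be respected by isotopies and by diffeomorphisms of pairs.
We write $X\cut L$ for the complement of an open tubular neighborhood $N(L)$.
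A tilde denotes the full preimage under $P$.
Every finite cover of our three manifolds is equivalent to a linear one, so we take the deck transformations to be translations.

We call a link \emph{cover-rigid} if every link cover-isotopic to it is isotopic to it.
Theorem~\ref{thm:main} says that all links in $X$ are cover-rigid.

\begin{enumerate}
\item[(F1)]
A diffeomorphism of $T^2$, $T^3$, or $T^2\times I$ that acts trivially on $H_1$ and preserves each boundary component is isotopic to the identity.
A diffeomorphism of $S^1\times D^2$ that fixes the boundary pointwise is isotopic to the identity relative to the boundary.
See \cite{Waldhausen}.
\end{enumerate}

In particular, whether a diffeomorphism between boundary tori extends to a diffeomorphism of pairs depends only on its action on $H_1$.
For pairs whose boundaries are identified with the same torus, we write $(Y,K)\cong(Y',K')$ if the identity of that torus extends.
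Thus two links in a solid torus $X$ are isotopic if and only if $(X,L_0)\cong(X,L_1)$.

From now on, except in Theorem~\ref{thm:2}, $X$ is $S^1\times D^2$ or $T^3$.

\subsection{Split links}

A ball $B\subset X$ whose boundary misses $L$ \emph{cuts out} the sublink $L\cap B$.
The link $L$ is \emph{non-split} if no ball cuts out a non-empty sublink, or equivalently if $X\cut L$ is irreducible.

\begin{enumerate}
\item[(F2)]
A finite cover of an orientable irreducible 3-manifold is irreducible \cite{MSY}.
\end{enumerate}

\begin{lem}
\label{lem:split}
A link cover-isotopic to a non-split link is non-split.
If all non-split links in $X$ are cover-rigid, then all links in $X$ are.
\end{lem}

\begin{proof}
By splitting repeatedly, write $L=L'\sqcup K_1\sqcup\dots\sqcup K_r$.
Here $L'$ is non-split, and the $K_j$ are cut out by disjoint balls and are non-split as links in $S^3$.
A ball whose boundary misses $L$ is disjoint from $L'$.
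It contains all or none of each $K_j$, as one sees in the universal cover, which lies in $\bbR^3$.
So the $K_j$ are exactly the minimal non-empty sublinks cut out by balls.
Their link types can be read in the universal cover and do not depend on the balls.
Since balls can be shrunk and moved freely in $X\setminus L'$, these types and $L'$ determine $L$ up to isotopy.

By (F2), the corresponding decomposition in an $n$-fold cover consists of $\wt{L'}$ and $n$ copies of each $K_j$.
Hence cover-isotopic links have the same summands $K_j$, counted with multiplicity, and cover-isotopic non-split parts.
\end{proof}

\subsection{Tori and the JSJ decomposition}

A submanifold $W$ of the interior of $X$ is \emph{small} if it is a solid torus, or a knot exterior contained in a ball.
Then $H_1(W)$ is infinite cyclic and $H_1(\partial W)\to H_1(W)$ is onto.
The kernel determines a slope $\lambda_W$, which is the meridian if $W$ is a solid torus.
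Each component of $\wt W$ is small, and it covers $W$ trivially unless $W$ is a solid torus.

\begin{enumerate}
\item[(F3)]
A compressible torus in the interior of $X$ bounds a small submanifold.
Every torus in $S^1\times D^2$ is compressible.
Disjoint incompressible tori in $T^3$ are simultaneously isotopic to parallel linear tori.
See \cite{Hatcher}.
\end{enumerate}

Note also that $X$ contains no Klein bottle, since one would lift to a cover with cyclic fundamental group, and such a cover embeds in $\bbR^3$.

\begin{enumerate}
\item[(F4)]
Let $E$ be an irreducible 3-manifold with non-empty toral boundary that contains no Klein bottle and is not $S^1\times D^2$ or $T^2\times I$.
Up to isotopy, there is a unique family of disjoint incompressible tori in $E$, the \emph{JSJ tori}, with the following two properties.
Each piece is hyperbolic of finite volume, or is Seifert fibered over an orientable orbifold of negative Euler characteristic.
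Where two Seifert fibered sides meet, their fibers have different slopes.
Moreover, the fibration of each Seifert fibered piece is unique up to isotopy.
See \cite{JS,Johannson,Thurston} and \cite[Sections 1.5--1.7]{AFW}.
\item[(F5)]
A diffeomorphism between cusped hyperbolic 3-manifolds of finite volume is isotopic to an isometry, and the isometry group of such a manifold is finite \cite{Mostow,Prasad,Waldhausen}.
\end{enumerate}

The two properties in (F4) pass to finite covers.
Hence the JSJ tori of $\wt X\cut\wt L$ form the preimage of those of $X\cut L$.

The only non-split links to which (F4) does not apply are the empty link and, up to isotopy, the core of the solid torus.
We call them \emph{trivial}.
They are the only non-split links whose complements have virtually abelian fundamental group.
This condition is invariant under cover-isotopy, as are emptiness and the label of a core.
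So trivial links are cover-rigid.

\section{The outermost piece of a link complement}
\label{section:jsj}

Let $L\subset X$ be non-split and non-trivial.
We call $L$ \emph{layered} if one of its JSJ tori is incompressible in $X$, which can happen only for $X=T^3$.
In this section $L$ is not layered.

A JSJ piece $M$ is \emph{outermost} if it contains $\partial X$ and every component of $\overline{X\setminus M}$ is small.
These components are the \emph{regions} of $M$.
Each region $W$ comes with the link $L\cap W$.

\begin{lem}
\label{lem:outermost}
There is a unique outermost piece $M$.
The map $H_1(M)\to H_1(X)$ is onto, and $\wt M$ is the outermost piece for $\wt L$.
\end{lem}

\begin{proof}
By the Mayer--Vietoris sequence, the complement of disjoint small submanifolds carries all of $H_1(X)$.
In the solid torus, the piece containing $\partial X$ is outermost by (F3).
In $T^3$, every JSJ torus and every component of $\partial N(L)$ has a small side.
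By the first sentence, the complement of one small submanifold never lies in another.
So the small sides are unique, and any two are nested or disjoint.
Removing the maximal ones leaves an outermost piece.
Every other piece lies in a small submanifold and so does not carry $H_1(T^3)$.

Since $\pi_1(M)\to\pi_1(X)=H_1(X)$ is onto, $\wt M$ is connected.
Its regions are small, so it is outermost.
\end{proof}

\subsection{Finite group actions}

For a lattice $\Lambda\subset\bbR^d$, we identify $H_1(\bbR^d/\Lambda)$ with $\Lambda$.

\begin{lem}
\label{lem:rotation}
Let $Z$ be a closed connected $d$-manifold, and let $u\colon Z\to\bbR^d/\Lambda$ have degree one.
Let $\Gamma$ be a finite group of orientation-preserving diffeomorphisms of $Z$ with $u_*g_*=u_*$ on $H_1(Z)$ for all $g\in\Gamma$.
Then there is an injective homomorphism $\rho\colon\Gamma\to\bbR^d/\Lambda$ such that
\begin{equation}
\label{eq:rho}
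\rho(g)=\tfrac1k\,u_*[\gamma+g\gamma+\dots+g^{k-1}\gamma] \pmod\Lambda
\end{equation}
whenever $g^k=1$ and $\gamma$ is a path from a point $x$ to $gx$.
\end{lem}

\begin{proof}
Take $u$ smooth, and let $\omega$ be the average over $\Gamma$ of the $\bbR^d$-valued 1-form $du$.
It has the same periods as $du$, so $\omega=dv$ for a map $v$ homotopic to $u$.
As $\omega$ is invariant, $v\circ g-v$ is a constant $\rho(g)$, and $\rho$ is a homomorphism.
Each of the $k$ paths in \eqref{eq:rho} has the same integral $\int_\gamma\omega\equiv\rho(g)$, which proves the formula.

The kernel of $\rho$ permutes the preimage of a regular value of $v$ and preserves local degrees.
An element of the kernel that fixes a point of this preimage is the identity nearby, because $v$ is locally injective there.
Being an isometry of an invariant metric, it is then the identity on $Z$.
So the kernel acts freely on the preimage, and its order divides $\deg v=1$.
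\end{proof}

\begin{lem}
\label{lem:rotation-piece}
Lemma~\ref{lem:rotation} also holds when $u$ is the inclusion of an outermost piece $M$ into $T^3$, provided that $\Gamma$ permutes the slopes $\lambda_W$.
\end{lem}

\begin{proof}
Let $Z$ be the Dehn filling of $M$ along these slopes.
The group $\Gamma$ preserves a flat metric on $\partial M$, so its action extends to $Z$ by coning off the geodesics of slope $\lambda_W$.
Extend $u$ over the solid torus that replaces $W$ by a diffeomorphism onto $W$ if $W$ is a solid torus, and otherwise by any map into a ball containing $W$.
Then $u_*[Z]-[T^3]$ is a sum of cycles lying in balls, so $u$ has degree one.
Since $H_1(M)\to H_1(Z)$ is onto, Lemma~\ref{lem:rotation} applies.
\end{proof}

\subsection{Blocks of a Seifert fibered piece}

Suppose that $M$ is Seifert fibered.
Orient the fibers coherently, and write $\varphi$ for the class of a regular fiber.
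A region $W$ is a \emph{block} if $\varphi$ generates $H_1(W)$.
We then orient $\lambda_W$ so that $(\varphi,\lambda_W)$ is a positive basis of $H_1(\partial W)$.
An \emph{isomorphism} of blocks is an orientation-preserving diffeomorphism of pairs that preserves $\varphi\in H_1(\partial W)$, and hence this basis.
Finite multisets of isomorphism classes of blocks are written additively.

To \emph{empty} a block $W$ is to replace it by a solid torus with meridian $\lambda_W$ and no link.
The fibration extends over this solid torus without singular fibers.
The inverse operation \emph{inserts} $W$ along a regular fiber; it is a case of splicing \cite{EN}.

Let $(Y,K)$ be a pair bounded by a torus $T$ that is fibered by oriented circles, and let $D$ be a multiset of blocks.
We define $(Y,K)+D$ by attaching a fibered collar $T\times I$ to $Y$ and inserting the blocks of $D$ along distinct fibers of the collar.
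Disjoint disks in a connected surface can be moved to any position and in any order, and such motions lift to fiber-preserving isotopies.
This has two consequences.
First, up to $\cong$, the sum depends only on $D$, on the fiber class in $H_1(T)$, and on the $\cong$-class of $(Y,K)$.
Second, suppose that $D$ is a family of blocks attached to a connected Seifert fibered submanifold of $Y\setminus K$ containing $\partial Y$.
Sliding these blocks into a collar of $\partial Y$, away from the singular fibers, gives
\begin{equation}
\label{eq:sum}
(Y,K)\cong(Y',K')+D,
\end{equation}
where $(Y',K')$ is obtained from $(Y,K)$ by emptying the blocks of $D$.

The next two lemmas show that almost every region is a block.

\begin{lem}
\label{lem:1-blocks}
Let $X=S^1\times D^2$, and let $(X',L')$ be obtained by emptying all blocks of $M$.
Then one of the following holds:
\begin{itemize}
\item every region is a block, $X'$ is a solid torus, and $L'$ is empty;
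\item exactly one region $U$ is not a block, $U$ is a solid torus, and $(X',L')$ is $(U,L\cap U)$ with a collar attached.
\end{itemize}
\end{lem}

\begin{proof}
Let $U_1,\dots,U_r$ be the regions together with fibered neighborhoods of the singular fibers.
The rest of $X$ is $F\times S^1$, where $F$ has $r+1$ boundary circles and some genus $g$.
The group $\pi_1(F)$ is free on the $r$ inner boundary loops and $2g$ further generators.
So van Kampen's theorem gives
\[
\pi_1(X)/\ncl{\varphi}=G_1*\dots*G_r*F_{2g},\qquad G_j=\pi_1(U_j)/\ncl{\varphi},
\]
with $F_{2g}$ free of rank $2g$.
The left side is cyclic.
Hence $g=0$ and, after renumbering, $G_j=1$ for $j>1$.

Whenever $G_j=1$, the manifold $U_j$ is a block.
So if $G_1=1$, then $X'$ is a circle bundle over a disk.
If $G_1\ne1$, then $\pi_1(U_1)\to\pi_1(X)$ is non-trivial.
In that case $U_1$ lies in no ball, so it is a solid torus, and it is not a block.
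The rest of $X'$ is a circle bundle over an annulus.
We get the first alternative if $U_1$ is a neighborhood of a singular fiber, and the second if it is a region.
\end{proof}

\begin{lem}
\label{lem:3-blocks}
Let $X=T^3$.
Then $\varphi$ is primitive in $H_1(T^3)$, and every region is both a solid torus and a block.
The isotopy class of $L$ is determined by $\varphi\in H_1(T^3)$ and the multiset of blocks.
\end{lem}

\begin{proof}
The fibers are the orbits of an effective circle action on $M$.
Lemma~\ref{lem:rotation-piece}, applied to the subgroup of order $k$, shows that $\varphi/k$ has order $k$ in $T^3$.
This holds for all $k$, so $\varphi$ is primitive.
Therefore there are no singular fibers, no region lies in a ball, and $\varphi$ generates the homology of every region.

The fibration now extends to a circle bundle structure on $T^3$.
The base has fundamental group $\bbZ^3/\langle\varphi\rangle$, so it is a torus.
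The Euler number vanishes because $\varphi$ has infinite order in homology.
So the bundle is a product, and by (F1) we may isotope it to the linear fibration in the direction $\varphi$.

Given two links in this position with isomorphic blocks, move disks in the base so that corresponding blocks occupy the same solid torus $W$.
An isomorphism between them acts trivially on $H_1(\partial W)$, so the two links in $W$ are isotopic by (F1).
\end{proof}

\section{Cover-isotopy of links}
\label{section:isotopy}

We first put cover-rigidity in a form suited to gluing.

\begin{lem}
\label{lem:descent}
For $i=0,1$, let $(W_i^*,K_i^*)\to(W_i,K_i)$ be a finite cover of pairs, each bounded by a torus.
Suppose that the covers are trivial, or that the $W_i$ are solid tori and $K_0$ is cover-rigid.
If a diffeomorphism $g\colon\partial W_0\to\partial W_1$ has a lift that extends to a diffeomorphism $(W_0^*,K_0^*)\to(W_1^*,K_1^*)$, then $g$ extends to a diffeomorphism $(W_0,K_0)\to(W_1,K_1)$.
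\end{lem}

\begin{proof}
Only the case of solid tori needs an argument.
The map $g$ preserves the meridian because its lift does, so it extends to a diffeomorphism $W_0\to W_1$.
Using this extension and its lift as identifications, we may assume that $g$ and its lift are identity maps.
Then $K_0^*$ and $K_1^*$ are isotopic by (F1).
So $K_0$ and $K_1$ are isotopic, and $g$ extends.
\end{proof}

We now fix the setting.
Let $L_0,L_1\subset X$ be non-split, non-trivial, and not layered, with outermost pieces $M_0$ and $M_1$.
Let $P$ have degree $n$, and let
\[
f\colon(\wt X,\wt L_0)\to(\wt X,\wt L_1)
\]
be a diffeomorphism isotopic to the identity of $\wt X$.
By (F4) and Lemma~\ref{lem:outermost}, we may assume that $f(\wt M_0)=\wt M_1$.
In particular, $M_0$ and $M_1$ are both hyperbolic or both Seifert fibered.
We work under the following hypothesis, which induction will supply.
\begin{enumerate}
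\item[(H)] For every solid torus region $W$ of $M_0$, the link $L_0\cap W$ is cover-rigid in $W$.
\end{enumerate}
Only solid torus regions are covered non-trivially, and two covers related by a lift of $g$ have the same degree.
So under (H), Lemma~\ref{lem:descent} applies to any regions $W_i$ of $M_i$ and any components $W_i^*$ of their preimages.

\begin{prop}
\label{prop:hyp}
Assume \textup{(H)}.
If the $M_i$ are hyperbolic, then $L_0$ and $L_1$ are isotopic.
\end{prop}

\begin{proof}
Realize $M_i$ as a hyperbolic manifold with its cusps cut off, in such a way that all boundary tori of $\wt M_0$ and $\wt M_1$ are horospherical and have the same small area.
By (F5), we may isotope $f$, as a map of pairs, so that it is an isometry on $\wt M_0$.

Let $s$ be a deck transformation, say the translation by $a$, and put $t=f^{-1}sf$.
Both restrict to isometries of $\wt M_0$, where they generate a finite group.
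Apply Lemma~\ref{lem:rotation} to the identity map of $\partial\wt X$ if $X$ is the solid torus, and Lemma~\ref{lem:rotation-piece} to $\wt M_0$ if $X=T^3$.
A loop formed by the $k$ translates of a path from $y$ to $y+a$ represents $k$ times a lift of $a$.
Hence $\rho(s)=a$.
The map $f$ acts trivially on homology and carries the loop in \eqref{eq:rho} for $t$ to a loop of this form.
Hence $\rho(t)=a$ as well.
By injectivity, $s=t$ on $\partial\wt X$ or on $\wt M_0$, respectively.
An isometry is determined by its restriction to a boundary torus, so $s=t$ on $\wt M_0$ in both cases.

Thus $f|_{\wt M_0}$ commutes with the deck group and covers a diffeomorphism $h\colon M_0\to M_1$.
On the boundary of each region, $h$ has a lift that is extended by $f$.
By Lemma~\ref{lem:descent}, $h$ extends to a diffeomorphism $(X,L_0)\to(X,L_1)$.
We have $h_*P_*=P_*f_*=P_*$ on $H_1(\partial\wt X)$ for the solid torus, and on $H_1(\wt X)$ for $T^3$, since $\wt M_0$ carries the latter group.
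The image of $P_*$ has finite index, so $h$ acts trivially on $H_1(\partial X)$ or $H_1(T^3)$.
Now apply (F1).
\end{proof}

Suppose next that the $M_i$ are Seifert fibered.
By (F4), we may assume that $f$ maps fibers to fibers, and we orient the fibers compatibly with $f$.
The fiber classes of $M_0$ and $M_1$ are primitive in $H_1(\partial X)$ or $H_1(T^3)$.
They have a common positive multiple because $f_*$ is the identity, so they are equal.
Hence the preimage of a regular fiber has the same number $m$ of components for $i=0$ and $i=1$.

A block $W$ and its fiber have the same image in the deck group.
So $\wt W$ consists of $m$ copies of the $(n/m)$-fold cyclic cover $W^*$ of $W$.
This is again a block, since either $n/m=1$ or $W$ is a solid torus.
Let $D_i$ be the multiset of blocks $W$ of $M_i$, and let $D_i^*$ be the multiset of the corresponding $W^*$.

\begin{lem}
\label{lem:cancel}
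Assume \textup{(H)}.
If $D_0^*=D_1^*$, then $D_0=D_1$.
\end{lem}

\begin{proof}
Let $W_i\in D_i$ be blocks such that $W_0^*$ and $W_1^*$ are isomorphic.
Let $g\colon\partial W_0\to\partial W_1$ match the bases $(\varphi,\lambda)$.
The covers of the boundary tori correspond to the subgroups generated by $(n/m)\varphi$ and $\lambda$.
So $g$ has a lift that matches the bases of $W_0^*$ and $W_1^*$.
This lift extends by assumption, and therefore $g$ extends by Lemma~\ref{lem:descent}.
\end{proof}

We begin with the solid torus, on which the other two cases depend.

\begin{thm}
\label{thm:1}
Every link in $X=S^1\times D^2$ is cover-rigid.
\end{thm}

An example from \cite[Section 5]{KMMY} illustrates the count in the proof.
The closure of the full twist $(\sigma_1\sigma_2)^3=(\sigma_1\sigma_2\sigma_1)^2$ has three isomorphic blocks, one around each component.
For the triple cover we have $m=3$ and $3=3\cdot1+0$, and the closure of $\sigma_1\sigma_2$ consists of one block.
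For the double cover we have $m=2$ and $3=2\cdot1+1$, and the closure of $\sigma_1\sigma_2\sigma_1$ consists of one block and the core.

\begin{proof}[Proof of Theorem~\ref{thm:1}]
By Lemma~\ref{lem:split} and the cover-rigidity of trivial links, we may work in the setting above.
We use induction on the number of JSJ pieces of $X\cut L_0$.
The link in a solid torus region of $M_0$ is either a core or a non-split link with fewer pieces, so (H) holds.
By Proposition~\ref{prop:hyp}, we may assume that the $M_i$ are Seifert fibered.

Let $(X_i',L_i')$ be obtained from $(X,L_i)$ by emptying the blocks $D_i$.
By Lemma~\ref{lem:1-blocks} and (H), each $X_i'$ is a solid torus and $L_0'$ is cover-rigid.
Emptying the lifted blocks $mD_i^*$ in $(\wt X,\wt L_i)$ produces the $n$-fold cover $(\wt X_i',\wt L_i')$ of $(X_i',L_i')$.

At most one region $U$ of $M_i$ is not a block.
Its preimage $\wt U$ is connected, since $X_i'$ is $U$ with a collar attached.
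Thus the blocks of $\wt M_i$ form a multiset $mD_i^*+E_i$, where $E_i$ is empty or consists of $\wt U$ alone.
If $m=1$, then the fiber and $U$ are both covered with degree $n$.
The winding number of the fiber is then the same in $\wt U$ as in $U$, so $\wt U$ is not a block.
Hence $|E_i|<m$ in every case.

The map $f$ matches the blocks of $\wt M_0$ with those of $\wt M_1$, so
\[
mD_0^*+E_0=mD_1^*+E_1 .
\]
Divide the multiplicity of each isomorphism class by $m$.
The remainders give $E_0=E_1$.
The quotients give $D_0^*=D_1^*$, and so $D_0=D_1$ by Lemma~\ref{lem:cancel}.

Let $(Y_i,K_i)$ be obtained from $(\wt X,\wt L_i)$ by emptying all blocks of $\wt M_i$.
Since $f$ preserves the slopes $\lambda$, it induces $(Y_0,K_0)\cong(Y_1,K_1)$.
By \eqref{eq:sum},
\[
(\wt X_0',\wt L_0')\cong(Y_0,K_0)+E_0\cong(Y_1,K_1)+E_1\cong(\wt X_1',\wt L_1').
\]
Lemma~\ref{lem:descent}, applied to the identity of $\partial X$, gives $(X_0',L_0')\cong(X_1',L_1')$.
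Using \eqref{eq:sum} again, we conclude that
\[
(X,L_0)\cong(X_0',L_0')+D_0\cong(X_1',L_1')+D_1\cong(X,L_1). \qedhere
\]
\end{proof}

We turn to the thickened torus.
This is the only place where labels are needed.

\begin{thm}
\label{thm:2}
Every link in $T^2\times I$ is cover-rigid.
\end{thm}

\begin{proof}
By the Smith normal form, a finite cover of $T^2$ is a composition of two covers, each of the form $(x,y)\mapsto(nx,y)$ in suitable coordinates.
It suffices to treat one such cover.
Regard $T^2\times I$ as the complement in $S^1\times D^2$ of a neighborhood $N(C)$ of the core $C$, with $x$ running along $S^1$.
Then the cover extends to the $n$-fold cover of the solid torus.

Give $C$ a new label.
If $L_0$ and $L_1$ have isotopic preimages, then so do $L_0\cup C$ and $L_1\cup C$.
By Theorem~\ref{thm:1}, some diffeomorphism of the solid torus fixes the boundary pointwise, preserves $C$, and takes $L_0$ to $L_1$.
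By uniqueness of tubular neighborhoods, we may assume that it preserves $N(C)$.
Its restriction to $T^2\times I$ is the identity on one boundary component, so it is isotopic to the identity by (F1).
\end{proof}

It remains to treat the 3-torus.

\begin{thm}
\label{thm:3}
Every link in $X=T^3$ is cover-rigid.
\end{thm}

\begin{proof}
As before, we may assume that $L_0$ and $L_1$ are non-split and non-trivial.
Let $f\colon(\wt X,\wt L_0)\to(\wt X,\wt L_1)$ be isotopic to the identity and match the JSJ tori.
A torus is incompressible in $X$ exactly when its lifts are incompressible in $\wt X$.
So either both links are layered or neither is.

Suppose that neither is layered.
Then (H) holds by Theorem~\ref{thm:1}, and Proposition~\ref{prop:hyp} settles the hyperbolic case.
In the Seifert fibered case, all regions are blocks by Lemma~\ref{lem:3-blocks}, so $f$ gives $mD_0^*=mD_1^*$.
Hence $D_0=D_1$ by Lemma~\ref{lem:cancel}.
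The fiber classes agree too, so the links are isotopic by Lemma~\ref{lem:3-blocks}.

Suppose that both are layered.
By (F3), we may assume that the JSJ tori of $L_i$ that are incompressible in $X$ are parallel and linear.
Since $f$ matches their preimages and acts trivially on homology, their direction is the same for $i=0,1$, and therefore so is their number $k$.
For each $i$, their preimages cut $\wt X$ into a cyclic sequence of layers.
Any $k$ consecutive layers form a finite cover of $X\cut T_i$, where $T_i$ is one of the $k$ tori.
The map $f$ takes $k$ consecutive layers for $L_0$ to $k$ consecutive layers for $L_1$.
After translating $L_1$, and composing $f$ with a corresponding translation of $\wt X$, we may assume that these two unions are the same thickened torus $Y$, covering $X\cut T$.

As $f$ is isotopic to the identity of $\wt X$, it preserves the coorientation of the tori and acts trivially on $H_1(Y)\subset H_1(\wt X)$.
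So $f|_Y$ is isotopic to the identity by (F1).
Thus $L_0$ and $L_1$ are cover-isotopic in the thickened torus $X\cut T$.
By Theorem~\ref{thm:2} they are isotopic there, and hence in $X$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFW}
M.~Aschenbrenner, S.~Friedl, and H.~Wilton, \emph{3-manifold groups}, EMS Series of Lectures in Mathematics, 2015.

\bibitem{BF}
M.~Boileau and E.~Flapan, \emph{Uniqueness of free actions on $S^3$ respecting a knot}, Canad. J. Math. \textbf{39} (1987), 969--982.

\bibitem{Budney}
R.~Budney, \emph{JSJ-decompositions of knot and link complements in $S^3$}, Enseign. Math. \textbf{52} (2006), 319--359.

\bibitem{BM}
G.~Burde and K.~Murasugi, \emph{Links and Seifert fiber spaces}, Duke Math. J. \textbf{37} (1970), 89--93.

\bibitem{DLM}
I.~Diamantis, S.~Lambropoulou, and S.~Mahmoudi, \emph{Equivalence of doubly periodic tangles}, arXiv:2310.00822.

\bibitem{EN}
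D.~Eisenbud and W.~Neumann, \emph{Three-dimensional link theory and invariants of plane curve singularities}, Ann. of Math. Studies 110, 1985.

\bibitem{GM}
J.~Gonz\'alez-Meneses, \emph{The $n$th root of a braid is unique up to conjugacy}, Algebr. Geom. Topol. \textbf{3} (2003), 1103--1118.

\bibitem{GMO}
S.~Grishanov, V.~Meshkov, and A.~Omelchenko, \emph{Kauffman-type polynomial invariants for doubly periodic structures}, J. Knot Theory Ramifications \textbf{16} (2007), 779--788.

\bibitem{Hatcher}
A.~Hatcher, \emph{Notes on basic 3-manifold topology}, 2007.

\bibitem{JS}
W.~Jaco and P.~Shalen, \emph{Seifert fibered spaces in 3-manifolds}, Mem. Amer. Math. Soc. \textbf{21} (1979), no.~220.

\bibitem{Johannson}
K.~Johannson, \emph{Homotopy equivalences of 3-manifolds with boundaries}, Lecture Notes in Math. 761, Springer, 1979.

\bibitem{KMMY}
Y.~Kotorii, S.~Mahmoudi, E.~A.~Matsumoto, and K.~Yoshida, \emph{On the isotopies of tangles in periodic 3-manifolds using finite covers}, arXiv:2505.20940.

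\bibitem{Manfredi}
E.~Manfredi, \emph{Lift in the 3-sphere of knots and links in lens spaces}, J. Knot Theory Ramifications \textbf{23} (2014), 1450022.

\bibitem{MS}
W.~Meeks and P.~Scott, \emph{Finite group actions on 3-manifolds}, Invent. Math. \textbf{86} (1986), 287--346.

\bibitem{MSY}
W.~Meeks, L.~Simon, and S.-T.~Yau, \emph{Embedded minimal surfaces, exotic spheres, and manifolds with positive Ricci curvature}, Ann. of Math. \textbf{116} (1982), 621--659.

\bibitem{MZ}
M.~Misiurewicz and K.~Ziemian, \emph{Rotation sets for maps of tori}, J. London Math. Soc. \textbf{40} (1989), 490--506.

\bibitem{Mostow}
G.~D.~Mostow, \emph{Strong rigidity of locally symmetric spaces}, Ann. of Math. Studies 78, 1973.

\bibitem{Mundet}
I.~Mundet i Riera, \emph{Discrete degree of symmetry of manifolds}, arXiv:2112.05599.

\bibitem{Prasad}
G.~Prasad, \emph{Strong rigidity of $\mathbf{Q}$-rank 1 lattices}, Invent. Math. \textbf{21} (1973), 255--286.

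\bibitem{Sakuma}
M.~Sakuma, \emph{Uniqueness of symmetries of knots}, Math. Z. \textbf{192} (1986), 225--242.

\bibitem{Thurston}
W.~P.~Thurston, \emph{Three-dimensional manifolds, Kleinian groups and hyperbolic geometry}, Bull. Amer. Math. Soc. \textbf{6} (1982), 357--381.

\bibitem{Waldhausen}
F.~Waldhausen, \emph{On irreducible 3-manifolds which are sufficiently large}, Ann. of Math. \textbf{87} (1968), 56--88.

\bibitem{Yoshida}
K.~Yoshida, \emph{Uniqueness of free 2-periodicities of links}, arXiv:2505.22282.

\end{thebibliography}

\end{document}
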